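\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\SSS}{\mathsf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Unitary designs from two and three finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B30, 20C15, 60B20, 81P45}

\begin{abstract}
We prove that, for every $t$ and in every sufficiently large dimension, some product of three conjugate finite groups is an exact unitary $t$-design. Products of two finite groups have bounded strength. We also show that, for all large $n$, the largest strength of a double coset, and of an orbit, of the $n$-qubit Clifford group is $7$.
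\end{abstract}

\maketitle

A unitary $t$-design is a finitely supported probability measure on $\U_d(\C)$ with the same moments of degree $(t,t)$ as the Haar measure. The most convenient designs are finite groups, the standard example being the $n$-qubit Clifford group $\cC_n$, which is a $3$-design by Webb \cite{W} and Zhu \cite{Z}. However, by Guralnick--Tiep \cite{GT1} and Bannai--Navarro--Rizo--Tiep \cite{BNRT}, no finite group is a $4$-design when $d\geq3$.

Several authors have tried to pass this barrier while keeping as much group structure as possible. Kaposi--Kolarovszki--Solymos--Zimbor\'as \cite{KKSZ} introduced {\it generalized group designs}, which are products of finite subgroups, and reached strength $4$. The inductive construction of \cite{BNOZ} gives products of any strength, but the number of factors grows with $d$ and $t$. Bannai--Nakahara--Zhao--Zhu \cite{BNZZ} studied double cosets $GUG$ of a finite group $G$ of strength $s$. They showed that their strength is at most $2s+1$, and that $s+1$ is reached under a condition on $G$. For designs in projective space, Zhu--Kueng--Grassl--Gross \cite{ZKGG} constructed orbits of $\cC_n$ that are $4$-designs and asked how large the strength of an orbit can be. Bannai--Oura--Zhao \cite{BOZ} proved that these orbits are $5$-designs. Higher strengths were obtained from weighted unions of several orbits in \cite{GNW}.

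The aim of this paper is to determine how many finite groups are needed to remove the barrier altogether. The answer is three. More precisely, the strengths of products of one, two and three conjugate finite subgroups in dimensions $d\geq 3$ have suprema $3$, $7$ and $\infty$. The value $7$ is attained by the Clifford groups. This shows that the bound $2s+1$ of \cite{BNZZ} is sharp for $s=3$, and the same argument answers the question of \cite{ZKGG} for all large $n$. Our results are existence theorems: we give neither explicit conjugating matrices nor explicit bounds on the dimension.

We first fix notation. Let $V=\C^d$, with inner product linear in the first variable, and let $\rho$ denote the action of $\U_d(\C)$ on $T_{a,b}=V^{\otimes a}\otimes\overline V^{\otimes b}$. The $a+b$ tensor factors are called {\it legs}. Two legs $i,j$ of opposite type define a contraction $c_{ij}\colon T_{a,b}\to T_{a-1,b-1}$, and the common kernel $T^\circ_{a,b}$ of these maps is the space of {\it traceless} tensors. Put $T_k=T_{k,k}$ and $T_k^\circ=T^\circ_{k,k}$.

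A finitely supported probability measure $\mu$ is a {\it unitary $t$-design} if $\int\rho\,d\mu$ agrees on $T_t$ with the Haar average, and its {\it strength} is the largest such $t$. The module $T_k$ is the sum of $T^\circ_k$ and of the copies $c_{ij}^*(T_{k-1})$ of $T_{k-1}$. By Schur--Weyl duality, $T_k^\circ$ has no nonzero $\U_d(\C)$-fixed vector if $k\geq1$. Hence $\mu$ is a $t$-design if and only if $\int\rho\,d\mu$ vanishes on $T_k^\circ$ for $1\leq k\leq t$. The {\it product} $G_1\cdots G_\ell$ of finite subgroups means the law of $g_1\cdots g_\ell$, where the $g_i\in G_i$ are independent and uniform. Write $P_G$ for the orthogonal projection onto the $G$-fixed vectors. Then the product is a $t$-design precisely when
\begin{equation}\label{crit}
 P_{G_1}\cdots P_{G_\ell}=0 \quad\text{on } T^\circ_k,\qquad 1\leq k\leq t.
\end{equation}

The group $\Sigma_k=\SSS_k\times\SSS_k$ permutes the legs of $T_k$. There is also an antiunitary involution $J$ on $T_k$, which conjugates the coordinates and exchanges the first $k$ legs with the last $k$. Both commute with $\rho$. We call a complex subspace of $T_k^\circ$ {\it stable} if it is preserved by $\Sigma_k$ and $J$. For stable $E$ and $F$, let $\Hom_*(E,F)$ be the real vector space of $\C$-linear maps $E\to F$ commuting with $\Sigma_k$ and $J$, with the real inner product $\tr(\Phi^*\Psi)$. The orthogonal projection onto $F$ is denoted by $P_F$.

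Finally, any division of the legs of a tensor into two nonempty sets turns the tensor into a matrix, called a {\it flattening}. A tensor $v$ is {\it $\ve$-flat} if all its flattenings have operator norm at most $\ve\|v\|$. A subspace is $\ve$-flat if all its elements are.

\begin{thm}\label{three}
For every $t\geq1$ there is $d_0$ with the following property. If $d\geq d_0$, then there are a group $G<\U_d(\C)$ of permutation matrices and $U_+,U_-\in\U_d(\C)$ such that
$$(U_-GU_-^{-1})\cdot G\cdot(U_+GU_+^{-1})$$
is a unitary $t$-design.
\end{thm}

\begin{proof}
Let $m=m(t)$ be as in Proposition \ref{grid} (below), and let $\ve$ be the constant attached to $(t,m)$ by Theorem \ref{key} (below). For large $d$, Proposition \ref{grid} provides a group $G$ of permutation matrices whose fixed spaces decompose orthogonally as
$$I_k:=(T_k^\circ)^G=Q_k\oplus D_k,\qquad 1\leq k\leq t.$$
Here $\dim I_k\leq m$, both summands are stable, $Q_k$ is $\ve$-flat, and there is an isometric embedding $M_k\in\Hom_*(D_k,Q_k)$. Apply Theorem \ref{key} with $W_k=I_k$, once to the maps $M_k$ and once to the maps $-M_k$. We obtain $U_+$ and $U_-$ such that
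$$P_G\,\rho(U_\pm)I_k\subseteq\{x\pm M_kx\mid x\in D_k\},\qquad 1\leq k\leq t.$$
The two spaces on the right are orthogonal, since
$$\la x+M_kx,\,y-M_ky\ra=\la x,y\ra-\la M_kx,M_ky\ra=0.$$
Thus $P_G\,\rho(U_-)^{-1}P_G\,\rho(U_+)P_G=0$ on $T_k^\circ$, which gives \eqref{crit}.
\end{proof}

Next we show that two factors do not suffice. The argument for (i) is that of \cite[Theorem 2]{BNZZ}, and goes back to Bannai \cite{B} in the spherical case.

\begin{thm}\label{two}
Let $d\geq2$, and let $H,K<\U_d(\C)$ be finite subgroups such that $HK$ is a unitary $t$-design.
\begin{enumerate}[\rm(i)]
\item Suppose that $H$ and $K$ are conjugate. If $H$ is not a $k$-design, then $t\leq2k-1$. In particular, $t\leq7$ if $d\geq3$.
\item In all cases, $t\leq59$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that an irreducible $\U_d(\C)$-submodule of $T_j^\circ$, $j\geq1$, contains an $H$-fixed vector $v\neq0$ and a $K$-fixed vector $w\neq0$. The function $f(U)=\la\rho(U)w,v\ra$ is nonzero, has Haar mean $0$, and is constant on $HK$. If $t\geq2j$, then this constant is $0$, and so $|f|^2$ has Haar mean $0$ as well, which is absurd. Hence $t\leq 2j-1$.

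(i) By \eqref{crit}, such a module and such a $v$ exist for some $j\leq k$, and a translate of $v$ serves as $w$. If $d\geq3$, then $H$ is not a $4$-design by \cite[Corollary 2]{BNRT}.

(ii) Let $\Pi_j$ be the space of $\Sigma_j$-fixed vectors in $T_j^\circ$. This is the irreducible module of harmonic polynomials of bidegree $(j,j)$. It is isomorphic to the part of bidegree $(j,j)$ of the integral domain $\C[z,\zeta]/(\sum_i z_i\zeta_i)$. By \cite[Theorem 1.1]{GT2}, no finite subgroup of $\GL(V)$ is irreducible on $\Sym^6(V)$. As $\mathrm{End}(\Sym^6(V))\cong\bigoplus_{j=0}^6\Pi_j$, the groups $H$ and $K$ have nonzero fixed vectors in $\Pi_a$ and $\Pi_b$ respectively, for some $1\leq a,b\leq6$. Taking powers in the above domain, we see that both have nonzero fixed vectors in $\Pi_j$ for $j=\mathrm{lcm}(a,b)\leq30$.
\end{proof}

We have not tried to optimize the constant in (ii). Together with Theorem \ref{three}, it gives:

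\begin{cor}
Let $t\geq60$ and let $d$ be sufficiently large in terms of $t$. Then the least number of finite subgroups of $\U_d(\C)$ whose product is a unitary $t$-design is $3$.
\end{cor}

We now turn to the Clifford group $\cC_n<\U_{2^n}(\C)$. It is generated by the group $\GL_n(2)$, permuting the basis vectors indexed by $\F_2^n$, and by the matrices
$$\mathsf H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\mathsf P=\begin{pmatrix}1&0\\0&i\end{pmatrix}$$
acting on the first qubit. Recall that a finite set of lines in $V$ is a {\it complex projective $t$-design} if every harmonic polynomial of bidegree $(k,k)$, $1\leq k\leq t$, sums to $0$ over unit vectors representing these lines.

\begin{thm}\label{seven}
For all sufficiently large $n$, the following statements hold.
\begin{enumerate}[\rm(i)]
\item Some double coset $\cC_nU\cC_n$ is a unitary $7$-design, and none is an $8$-design.
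\item Some $\cC_n$-orbit of lines is a complex projective $7$-design, and none is an $8$-design.
\end{enumerate}
\end{thm}

\begin{proof}
Put $G=\cC_n$ and $Q_k=(T_k^\circ)^G$ for $1\leq k\leq7$. These spaces are stable. By Proposition \ref{cliff} (below), they have bounded dimension and are $\ve_n$-flat with $\ve_n\to0$. So for large $n$ we may apply Theorem \ref{key} with $D_k=0$.

(i) Taking $W_k=Q_k$, we get $U$ with $P_G\,\rho(U)P_G=0$ on $T_k^\circ$ for $1\leq k\leq7$. This operator is the average of $\rho$ over $GUG$, so $GUG$ is a $7$-design. Any double coset is a translate of a product of two conjugates of $G$, so the second assertion follows from Theorem \ref{two}(i).

(ii) Fix a unit vector $e\in V$, and let $w_k$ be the projection of $e^{\otimes k}\otimes\bar e^{\otimes k}$ to $T_k^\circ$. It is fixed by $\Sigma_k$ and $J$. Taking $W_k=\C w_k$, we get $U$ with $P_G\,\rho(U)w_k=0$ for $1\leq k\leq7$. A harmonic polynomial of bidegree $(k,k)$ has the form $z\mapsto\la z^{\otimes k}\otimes\bar z^{\otimes k},v\ra$ with $v\in\Pi_k$. Its mean over the orbit of $Ue$ is therefore $\la P_G\,\rho(U)w_k,v\ra=0$.

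On the other hand, $G$ has a nonzero harmonic invariant $f$ of bidegree $(4,4)$, see \cite[\S4.6]{ZKGG}. If an orbit were an $8$-design, then $f$ would vanish on it, and $|f|^2$ would have mean $0$ on the sphere.
\end{proof}

\begin{cor}
For sufficiently large $d$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item Some product of two conjugate finite subgroups of $\U_d(\C)$ is a $6$-design.
\item Some such product is a $7$-design.
\item $d$ is a power of $2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the subgroups are $3$-designs by Theorem \ref{two}(i). For $d>18$, this forces $d$ to be a power of $2$ by \cite[Theorem 4]{BNRT}. Next, (iii) implies (ii) by Theorem \ref{seven}, and (ii) trivially implies (i).
\end{proof}

We proceed to the group-theoretic input for these results. The groups in Theorem \ref{three} are chosen so that flat invariants far outnumber all others.

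\begin{prop}\label{grid}
For every $t\geq1$ there is $m$ with the following property. Given $\ve>0$, for all sufficiently large $d$ there is a group $G$ of $d\times d$ permutation matrices such that, for $1\leq k\leq t$,
\begin{enumerate}[\rm(i)]
\item $(T_k^\circ)^G$ has dimension at most $m$ and is the orthogonal sum of stable subspaces $Q_k$ and $D_k$;
\item $Q_k$ is $\ve$-flat;
\item $\Hom_*(D_k,Q_k)$ contains an isometric embedding.
\end{enumerate}
\end{prop}

\begin{proof}
We will choose $r\geq2$ in terms of $t$, and then $N\geq2t$ in terms of $t$ and $\ve$. Since $N$ and $N+1$ are coprime, every large $d$ can be written as $N^{r-1}x+(N+1)^{r-1}y$ with integers $x,y\geq N$. Index the basis of $V$ by the disjoint union $\Omega$ of the two grids
$$[N]^{r-1}\times[x],\qquad[N+1]^{r-1}\times[y],$$
where $[a]=\{1,\dots,a\}$. Let $G$ be the direct product of the $2r$ symmetric groups of the sides of these grids.

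The normalized indicator functions of the $G$-orbits on $\Omega^{2k}$ form an orthonormal basis of $T_k^G$. An orbit is determined by saying which legs lie in which grid and, for each coordinate of each grid, which of the legs in that grid agree in this coordinate. The latter datum is a set partition, which we call the {\it pattern} of the coordinate. Call an orbit {\it full} if all legs lie in the same grid and every partition of the set of legs is the pattern of some coordinate.

Let $B_j$ be the number of partitions of a $j$-element set, and $B=B_{2k}$. Note that $B_jB_{2k-j}\leq B-1$ for $0<j<2k$. Hence there are at least $2B^r-2B(B-1)^r$ full orbits, and at most $(2B+4^k)(B-1)^r$ other orbits. Fix $r$ so large that, for all $k\leq t$,
\begin{equation}\label{count}
 \#\{\text{full orbits}\}\geq2(k!)^2\cdot\#\{\text{other orbits}\}.
\end{equation}
The total number of orbits is then bounded by some $m=m(t)$.

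(i) Let $Q_k$ be spanned by the indicator functions of the full orbits. The partition into singletons occurs as a pattern, so these functions are supported on tuples of distinct points and are traceless. Let $D_k$ be the orthogonal complement of $Q_k$ in $(T_k^\circ)^G$. Both spaces are stable, and $D_k$ lies in the span of the indicator functions of the other orbits.

(ii) Let $v$ be the normalized indicator function of a full orbit. In some coordinate all legs agree. Each flattening of $v$ is block diagonal according to the common value of this coordinate. There are at least $N$ blocks, and they have equal Hilbert--Schmidt norms. So $v$ is $N^{-1/2}$-flat, and $Q_k$ is $(m/N)^{1/2}$-flat. Now take $N\geq m/\ve^2$.

(iii) If $k=1$, then $\Sigma_k$ is trivial. In this case $D_k$ and $Q_k$ have orthonormal bases of $J$-fixed vectors, and $\dim D_k\leq\dim Q_k$ by \eqref{count}, so we are done.

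Suppose $k\geq2$. Let $\Lambda\leq\SSS_{2k}$ be the group of order $2(k!)^2$ generated by $\Sigma_k$ and the exchange of legs occurring in $J$. Only the identity of $\SSS_{2k}$ fixes every partition, so $\Lambda$ acts freely on the full orbits. Every transitive real permutation module of $\Lambda$ embeds isometrically in the regular module. By \eqref{count}, the real permutation module on the other orbits therefore embeds isometrically in the one on the full orbits. The complexification of this embedding commutes with $\Sigma_k$ and $J$, and we restrict it to $D_k$.
\end{proof}

The use of binary codes in the next proof follows Nebe--Rains--Sloane \cite[\S4]{NRS}.

\begin{prop}\label{cliff}
For $1\leq k\leq7$, the spaces $(T_k^\circ)^{\cC_n}$ have dimension bounded independently of $n$, and they are $\ve_n$-flat with $\ve_n\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Put $G=\cC_n$, and assume $n\geq15$.

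\smallskip
(a) Regard a tensor with $l\leq14$ legs as a function on the $n\times l$ matrices over $\F_2$. It is fixed by $\GL_n(2)$ if and only if it depends only on the row space. For a subspace $L\leq\F_2^l$, let $1_L^{\otimes n}$ be the indicator function of the matrices with all rows in $L$. By M\"obius inversion, these functions form a basis of the $\GL_n(2)$-fixed tensors. This proves the first assertion. For the same reason, the functions $1_L^{\otimes(n-1)}$ are linearly independent.

\smallskip
(b) We claim that $T^\circ_{a,b}$ has no one-dimensional $G$-submodule if $1\leq l=a+b\leq7$. Suppose that $x$ spans one, with character $\lambda$. As $\GL_n(2)$ is perfect, $\lambda$ is trivial on it.

For a nonzero linear form $\ell\colon\F_2^n\to\{0,1\}$, the matrix $\mathrm{diag}(i^{\ell(u)})$ is $G$-conjugate to $\mathsf P$. The product of these matrices over the seven nonzero forms in a $3$-dimensional space is the identity. Thus $\lambda(\mathsf P)^7=1=\lambda(\mathsf P)^4$, and $\lambda(\mathsf P)=1$.

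By (a) we can write $x=\sum_La_L1_L^{\otimes n}$, and then
$$\sum_La_L\bigl(\mathsf H^{\otimes l}1_L-\lambda(\mathsf H)1_L\bigr)\otimes1_L^{\otimes(n-1)}=0.$$
So $\mathsf H^{\otimes l}1_L=\lambda(\mathsf H)1_L$ for some $L$. The left side is a positive multiple of $1_{L^\perp}$, whence $\lambda(\mathsf H)=1$. Therefore $x$ is $G$-fixed. Since $(\mathsf{PH})^3$ is the scalar $e^{\pi i/4}$, we get $a\equiv b\pmod 8$, that is, $1\leq a=b\leq3$. By \eqref{crit}, this contradicts the fact that $G$ is a $3$-design \cite{W}, \cite{Z}.

\smallskip
(c) Next, for any fixed $D$ and all large $n$, every irreducible representation $\varphi$ of $G$ of degree less than $D$ has degree $1$. Indeed, let $Z$ be the group of scalars in $G$. There is a normal subgroup $P\geq Z$ such that $G/P\cong\Sp_{2n}(2)$ acts naturally on $P/Z\cong\F_2^{2n}$, see \cite{NRS}. By Jordan's theorem, $G$ has a normal subgroup $A$, of index bounded in terms of $D$, with $\varphi(A)$ abelian. For large $n$, the simplicity of $\Sp_{2n}(2)$ gives $AP=G$. Then $[A,P]Z=P$, so $AZ=G$ and $\varphi(G)$ is abelian.

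\smallskip
(d) Let $v\in(T_k^\circ)^G$ be a unit vector, with $k\leq7$. In any flattening of $v$, one side has at most $7$ legs. So the flattening can be viewed as a $G$-homomorphism $F$ into some $T^\circ_{a,b}$ with $1\leq a+b\leq7$. The eigenspaces of $FF^*$ are $G$-submodules. By (b) and (c), they have dimension at least $D$ when $n$ is large. As $\tr(FF^*)=1$, we conclude that $\|F\|^2\leq1/D$.
\end{proof}

It remains to prove the existence theorem used above. The idea is that matrix coefficients of flat tensors at a random unitary matrix are nearly independent Gaussian variables. They can therefore be prescribed approximately, together with some of their derivatives, and a fixed point argument then gives an exact solution. That small contractions imply Gaussian behaviour is the principle behind the fourth moment theorem of Nualart--Peccati \cite{NP}. We use it through integration by parts, in the manner of \cite{NO}, \cite{M1} and \cite{NNP}. For an earlier use of Brouwer's degree theory in constructing designs, see \cite{BRV}.

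A {\it complete contraction} of a tensor in $T_p$ is the number obtained by joining each leg of type $V$ to a leg of type $\overline V$, bijectively, and contracting. These contractions $C_\sigma$ are indexed by $\sigma\in\SSS_p$. From now on $U$ is Haar distributed, and for $x,y\in T_p$ we set
$$\xi_{x,y}=d^p\la\rho(U)y,x\ra.$$
Note that $\overline{\xi_{x,y}}=\xi_{Jx,Jy}$ and $\xi_{x,y}\,\xi_{x',y'}=\xi_{x\otimes x',\,y\otimes y'}$. In the next two lemmas, $d$ is large and the implied constants depend only on the numbers of legs. Part (ii) of the first lemma is the leading term of the Weingarten formula \cite{CS}.

\begin{lem}\label{haar}
\begin{enumerate}[\rm(i)]
\item Let $x_1,\dots,x_s$ be traceless unit tensors. Every complete contraction of $x_1\otimes\dots\otimes x_s$ has modulus at most $1$. It has modulus at most $\ve$ if $x_1$ is $\ve$-flat and is joined to at least two other factors.
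\item If all complete contractions of $x,y\in T_p$ have modulus at most $1$, then
$$\E\,\xi_{x,y}=\sum_{\sigma\in\SSS_p}C_\sigma(y)\overline{C_\sigma(x)}+O(1/d).$$
\item For unit vectors $v,w\in T_k^\circ$ and $v',w'\in T^\circ_l$, the mean of $\xi_{v,w}\overline{\xi_{v',w'}}$ is $O(1/d)$ if $k\neq l$. If $k=l$, it is
$$\sum_{\sigma\in\Sigma_k}\la w,\sigma w'\ra\la\sigma v',v\ra+O(1/d).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) The contraction is $0$ if two legs of the same factor are joined. Otherwise, order the factors in any way. View each as a linear map from its legs joined to earlier factors to its legs joined to later factors. The contraction is the composite of these maps, tensored with identities, and each map has operator norm at most $1$. For the second assertion, choose an order in which $x_1$ lies between two of its neighbours.

(ii) Write $C_\sigma(y)=\la y,\delta_\sigma\ra$. By Schur--Weyl duality, $\E\,\rho(U)$ is the orthogonal projection onto the span of the $\delta_\sigma$. Their Gram matrix is $d^p(I+O(1/d))$, so its inverse is $d^{-p}(I+O(1/d))$.

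(iii) Apply (i) and (ii) to $v\otimes Jv'$ and $w\otimes Jw'$. Only the contractions that match all legs of the first factor with all legs of the second can contribute.
\end{proof}

Let $(X_a)$ be an orthonormal basis of the skew-Hermitian $d\times d$ matrices for the Hilbert--Schmidt inner product. For smooth functions on $\U_d(\C)$, put
$$(X_af)(U)=\frac{d}{ds}\Big|_{s=0}f(e^{sX_a}U),\qquad\Gamma(f,g)=\sum_a(X_af)(X_ag).$$

\begin{lem}\label{stein}
Let $1\leq l\leq k$, let $v,w\in T_k^\circ$ and $v',w'\in T_l^\circ$ be unit vectors, and put $\xi=\xi_{v,w}$ and $\xi'=\xi_{v',w'}$.
\begin{enumerate}[\rm(i)]
\item For any smooth $f$ we have $2k\,\E(\xi f)=d^{-1}\E\,\Gamma(\xi,f)+O(\|f\|_2/d)$.
\item If $v$ is $\ve$-flat, then $\|d^{-1}\Gamma(\xi,\xi')-2k\,\E(\xi\xi')\|_2^2=O(\ve+1/d)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the identities
\begin{equation}\label{cas}
 \sum_aX_a^2=-dI,\qquad\sum_aX_a\otimes X_a=-\tau,\qquad\sum_aX_a\otimes\overline{X_a}=c^*c,
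\end{equation}
where $\tau$ is the flip of $V\otimes V$ and $c$ is the contraction of $V\otimes\overline V$.

(i) Since $w$ is traceless, \eqref{cas} gives
$$\sum_aX_a^2\,\xi=-2kd\,\xi-\sum_{(i,j)}\xi_{v,\tau_{ij}w},$$
where $(i,j)$ runs over the ordered pairs of distinct legs of the same type and $\tau_{ij}$ exchanges them. The last sum is bounded in $L^2$ by Lemma \ref{haar}(iii). Now multiply by $f$ and integrate by parts.

(ii) By (i) with $f=\xi'$, it suffices to bound the variance of $d^{-1}\Gamma(\xi,\xi')$. By \eqref{cas}, this function is a sum of terms indexed by a leg $i$ of $v$ and a leg $j$ of $v'$. If $i$ and $j$ have the same type, the term is $-d^{-1}\xi_{\tau_{ij}(v\otimes v'),\,w\otimes w'}$. Its $L^2$-norm is $O(1/d)$ by Lemma \ref{haar}(i), (ii).

If the types are opposite, the term is $\zeta=\xi_{x,y}$, with $x=c_{ij}(v\otimes v')$ and $y=c_{ij}(w\otimes w')$. Again by Lemma \ref{haar}(i), (ii),
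$$\E|\zeta|^2=\sum_\sigma C_\sigma(y\otimes Jy)\overline{C_\sigma(x\otimes Jx)}+O(1/d).$$
The $\sigma$ that join no leg of $x$ to a leg of $Jx$ contribute $|\E\zeta|^2+O(1/d)$ in total. Consider any other $\sigma$. Then $C_\sigma(x\otimes Jx)$ is a complete contraction of $v\otimes v'\otimes Jv\otimes Jv'$ in which $v$ is joined to $v'$. If all legs of $v$ were joined to $v'$, they would exhaust the legs of $v'$, as $l\leq k$. This is contrary to the choice of $\sigma$. So $v$ is joined to itself or to a second factor, and $|C_\sigma(x\otimes Jx)|\leq\ve$. Since $|C_\sigma(y\otimes Jy)|\leq1$, the variance of $\zeta$ is $O(\ve+1/d)$.
\end{proof}

\begin{thm}\label{key}
For all $t,m\geq1$ there are $\ve>0$ and $d_0$ with the following property. Let $d\geq d_0$. For $1\leq k\leq t$, let $Q_k,D_k,W_k\subseteq T_k^\circ$ be stable subspaces of dimension at most $m$, such that $Q_k$ is $\ve$-flat and orthogonal to $D_k$. Let $M_k\in\Hom_*(D_k,Q_k)$ have operator norm at most $1$. Then there is $U_0\in\U_d(\C)$ such that
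$$P_{Q_k}\,\rho(U_0)w=M_kP_{D_k}\,\rho(U_0)w\qquad\text{for all } w\in W_k,\ 1\leq k\leq t.$$
\end{thm}

\begin{proof}
Assume the contrary. Then there is a sequence of counterexamples with $d\to\infty$ and $\ve\to0$. We pass to subsequences freely; in particular, any bounded dimension may be taken to be constant. All constants below are independent of $d$. Put
$$\mathcal H=\bigoplus_{k=1}^t\Hom_*(W_k,Q_k),\qquad q=\dim_\R\mathcal H.$$
The desired conclusion says that a certain element of $\mathcal H$ vanishes, so $q\geq1$.

\smallskip
(a) First we choose $q$ directions in which to move. We claim that there are Hermitian involutions $Z_1,\dots,Z_q$ of $V$ such that the operators $A_j=\frac{d}{ds}\big|_{s=0}\,\rho(e^{isZ_j})$ satisfy
\begin{equation}\label{dir}
 \la A_jw,w'\ra=o(1),\qquad\la A_jw,A_hw'\ra=2k\,\delta_{jh}\la w,w'\ra+o(1)
\end{equation}
for all $j,h,k$ and all unit vectors $w,w'\in W_k$.

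Take $Z_j=U_jZU_j^{-1}$, where the $U_j$ are independent Haar matrices and $Z$ is a fixed Hermitian involution of trace $0$ or $1$. The operator $A_j$ is the sum of $iZ_j$ on the legs of type $V$ and of $-i\overline{Z_j}$ on the other legs. We have $\E Z_j=O(1/d)I$, and
$$\E(Z_j\otimes Z_j)=\alpha I+\beta\tau,\qquad\E(Z_j\otimes\overline{Z_j})=\alpha I+\beta c^*c,$$
where $\alpha d^2+\beta d=(\tr Z)^2$ and $\alpha d+\beta d^2=d$. Thus $\alpha,\beta=O(1/d)$. As $w$ is traceless, \eqref{dir} holds in the mean. The left sides in \eqref{dir} are $O(1)$-Lipschitz functions of $(U_1,\dots,U_q)$ for the Hilbert--Schmidt metric. Such functions have variance $O(1/d)$, by concentration of measure \cite[Theorem 5.17]{M2}. It is enough to check \eqref{dir} on orthonormal bases of the $W_k$, so the claim follows from Chebyshev's inequality.

Fix such $Z_j$, and for $\theta\in\R^q$ put $R(\theta)=e^{i\theta_1Z_1}\cdots e^{i\theta_qZ_q}$. On $T_k^\circ$, each $A_j$ is skew-Hermitian, commutes with $\Sigma_k$ and $J$, has norm at most $2k$, and has at most $2k+1$ distinct eigenvalues. Hence
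$$E_k=\sum_{0\leq e_1,\dots,e_q\leq2k}A_1^{e_1}\cdots A_q^{e_q}W_k$$
is a stable space of bounded dimension. It contains all $A_jW_k$ and all $\rho(R(\theta))W_k$.

\smallskip
(b) Consider the random maps
\begin{align*}
 x_k&=d^kP_{Q_k}\,\rho(U)|_{E_k}\in\Hom_*(E_k,Q_k),\\
 y_k&=d^kP_{D_k}\,\rho(U)|_{E_k}\in\Hom_*(E_k,D_k).
\end{align*}
By choosing orthonormal bases, we view them as random vectors in fixed Euclidean spaces. The coordinate along a basis element $\Phi$ is $\sum_w\xi_{\Phi w,w}$, where $w$ runs over an orthonormal basis of $E_k$. Since $\Phi$ commutes with $\Sigma_k$, Lemma \ref{haar}(iii) shows that the product of the coordinates along $\Phi$ and $\Psi$ has mean $(k!)^2\tr(\Phi^*\Psi)+o(1)$ if both have index $k$, and mean $o(1)$ if their indices differ. Recall that $Q_k\perp D_k$. So the product of any two distinct coordinates has mean $o(1)$, and each coordinate of index $k$ has mean square $(k!)^2+o(1)$. In particular, we may assume that $(x_k,y_k)_{k\leq t}$ converges in law.

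Fix $k$, and let $z=(x_1,y_1,\dots,x_{k-1},y_{k-1},y_k)$. For real vectors $s$ and $u$, put
$$f=\exp(i\,s\cdot x_k+i\,u\cdot z),\qquad\psi(s,u)=\E f.$$
Let $\xi$ be the $j$th coordinate of $x_k$. By Lemma \ref{stein}(i), $2k\,\E(\xi f)=d^{-1}\E\,\Gamma(\xi,f)+o(1)$. Expand $\Gamma(\xi,f)$ by the chain rule. Each coordinate $\eta$ of $(x_k,z)$ has index at most $k$, and $Q_k$ is $\ve$-flat. So Lemma \ref{stein}(ii) allows us to replace $d^{-1}\Gamma(\xi,\eta)$ by the constant $2k\,\E(\xi\eta)$. This yields
$$\frac{\partial\psi}{\partial s_j}=i\,\E(\xi f)=-(k!)^2s_j\,\psi+o(1),$$
uniformly for bounded $(s,u)$. Integrating along the segment from $0$ to $s$, we obtain
$$\psi(s,u)=e^{-(k!)^2|s|^2/2}\,\psi(0,u)+o(1).$$
Thus, in the limit, $x_k$ is a nondegenerate Gaussian vector independent of $z$.

Now set $Y_k=x_k-M_ky_k$. We may assume that the matrices of the maps $y\mapsto M_ky$ converge, so that $Y=(Y_1,\dots,Y_t)$ converges in law. The vectors $Y_1,\dots,Y_{k-1}$ and $M_ky_k$ are functions of $z$. Hence, in the limit and conditionally on $z$, the vector $Y_k$ is a translate of a nondegenerate Gaussian vector. By induction on $k$, the limit law of $Y$ gives positive mass to every nonempty open set.

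\smallskip
(c) Let $\Phi_1,\dots,\Phi_q$ be an orthonormal basis of $\mathcal H$, with components $\Phi_{j,k}$, and use it to identify $\mathcal H$ with $\R^q$. The map
$$B_k\colon W_k^{\,q+1}\to E_k,\qquad(w_0,\dots,w_q)\mapsto w_0+\sum_{j=1}^qA_jw_j,$$
commutes with $\Sigma_k$ and $J$. By \eqref{dir}, $B_k^*B_k=\mathrm{diag}(1,2k,\dots,2k)+o(1)$. So $(B_k^*B_k)^{-1}B_k^*$ is a bounded left inverse of $B_k$, again commuting with $\Sigma_k$ and $J$. Composing it with $(w_0,\dots,w_q)\mapsto\sum_{j\geq1}\Phi_{j,k}w_j$, we get $Y_k^0\in\Hom_*(E_k,Q_k)$ of bounded norm such that
$$Y_k^0w=0,\qquad Y_k^0A_jw=\Phi_{j,k}w\qquad(w\in W_k).$$
We may assume that $Y^0=(Y_k^0)_k$ converges in our coordinates. By (b), for any fixed $\delta>0$ and all large $d$ in our sequence, there is a matrix $U$ with $\|Y(U)-Y^0\|<\delta$. For such a $U$, define a continuous map $F\colon\R^q\to\mathcal H=\R^q$ by
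$$F(\theta)=\bigl(Y_k(U)\,\rho(R(\theta))|_{W_k}\bigr)_{k\leq t}.$$
Since $\rho(R(\theta))=I+\sum_j\theta_jA_j+O(|\theta|^2)$ in operator norm, there is a constant $C\geq1$, independent of $d$ and $\delta$, such that
$$|F(\theta)-\theta|\leq C(|\theta|^2+\delta).$$
Take $\delta=1/(4C^2)$. Then $\theta\mapsto\theta-F(\theta)$ maps the closed ball of radius $1/(2C)$ into itself. By Brouwer's fixed point theorem, $F(\theta)=0$ for some $\theta$. This means that
$$(P_{Q_k}-M_kP_{D_k})\,\rho(UR(\theta))w=0\qquad\text{for all } w\in W_k,\ 1\leq k\leq t.$$
So $U_0=UR(\theta)$ has the required property, a contradiction.
\end{proof}

\begin{thebibliography}{BNOZ}

\bibitem[B]{B} E. Bannai, Spherical $t$-designs which are orbits of finite groups, {\it J. Math. Soc. Japan} {\bf 36} (1984), 341--354.

\bibitem[BNZZ]{BNZZ} E. Bannai, M. Nakahara, D. Zhao, and Y. Zhu, On the explicit constructions of certain unitary $t$-designs, {\it J. Phys. A} {\bf 52} (2019), 495301; arXiv:1906.04583.

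\bibitem[BNOZ]{BNOZ} E. Bannai, Y. Nakata, T. Okuda, and D. Zhao, Explicit construction of exact unitary designs, {\it Adv. Math.} {\bf 405} (2022), 108457; arXiv:2009.11170.

\bibitem[BNRT]{BNRT} E. Bannai, G. Navarro, N. Rizo, and P. H. Tiep, Unitary $t$-groups, {\it J. Math. Soc. Japan} {\bf 72} (2020), 909--921; arXiv:1810.02507.

\bibitem[BOZ]{BOZ} E. Bannai, M. Oura, and D. Zhao, The complex conjugate invariants of Clifford groups, {\it Des. Codes Cryptogr.} {\bf 89} (2021), 341--350; arXiv:2006.00440.

\bibitem[BRV]{BRV} A. Bondarenko, D. Radchenko, and M. Viazovska, Optimal asymptotic bounds for spherical designs, {\it Ann. of Math.} {\bf 178} (2013), 443--452.

\bibitem[CS]{CS} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, {\it Comm. Math. Phys.} {\bf 264} (2006), 773--795.

\bibitem[GNW]{GNW} D. Gross, S. Nezami, and M. Walter, Schur--Weyl duality for the Clifford group with applications, {\it Comm. Math. Phys.} {\bf 385} (2021), 1325--1393.

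\bibitem[GT1]{GT1} R. M. Guralnick and P. H. Tiep, Decompositions of small tensor powers and Larsen's conjecture, {\it Represent. Theory} {\bf 9} (2005), 138--208.

\bibitem[GT2]{GT2} R. M. Guralnick and P. H. Tiep, Symmetric powers and a problem of Koll\'ar and Larsen, {\it Invent. Math.} {\bf 174} (2008), 505--554.

\bibitem[KKSZ]{KKSZ} \'A. Kaposi, Z. Kolarovszki, A. Solymos, and Z. Zimbor\'as, Generalized group designs: constructing novel unitary $2$-, $3$- and $4$-designs, arXiv:2405.00919.

\bibitem[M1]{M1} E. Meckes, On the approximate normality of eigenfunctions of the Laplacian, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 5377--5399.

\bibitem[M2]{M2} E. Meckes, {\it The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains, and N. J. A. Sloane, The invariants of the Clifford groups, {\it Des. Codes Cryptogr.} {\bf 24} (2001), 99--122.

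\bibitem[NNP]{NNP} I. Nourdin, D. Nualart, and G. Peccati, Strong asymptotic independence on Wiener chaos, {\it Proc. Amer. Math. Soc.} {\bf 144} (2016), 875--886.

\bibitem[NO]{NO} D. Nualart and S. Ortiz-Latorre, Central limit theorems for multiple stochastic integrals and Malliavin calculus, {\it Stochastic Process. Appl.} {\bf 118} (2008), 614--628.

\bibitem[NP]{NP} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, {\it Ann. Probab.} {\bf 33} (2005), 177--193.

\bibitem[W]{W} Z. Webb, The Clifford group forms a unitary $3$-design, {\it Quantum Inf. Comput.} {\bf 16} (2016), 1379--1400.

\bibitem[Z]{Z} H. Zhu, Multiqubit Clifford groups are unitary $3$-designs, {\it Phys. Rev. A} {\bf 96} (2017), 062336.

\bibitem[ZKGG]{ZKGG} H. Zhu, R. Kueng, M. Grassl, and D. Gross, The Clifford group fails gracefully to be a unitary $4$-design, arXiv:1609.08172.

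\end{thebibliography}

\end{document}
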